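# RIGID SUBALGEBRAS OF AMALGAMATED FREE PRODUCTS: A PROOF BY INDUCTION ON WORD LENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ioana, Peterson and Popa which conjugates a relatively rigid subalgebra of $M_1*_BM_2$ into $M_1$ and $M_2$. The proof uses no enlargement of the algebra, no malleable deformation and no orthonormal basis over $B$. It rests on the observation that each projection in the word length filtration behaves like the Jones projection of $M_1$ or $M_2$, modulo the preceding one.

**Content**

0. Introduction
1. Preliminaries on AFP algebras
2. Induction on word length
3. From intertwiners to unitary conjugacy

## 0. Introduction

In this note we reprove the "subalgebra theorem" of Ioana, Peterson and Popa (Theorem 0.1 in [IPP]) for amalgamated free product (AFP) algebras. It is the von Neumann algebra counterpart of the fact that a subgroup with the relative property (T) in an amalgam fixes a vertex of the Bass–Serre tree. We write $Q\prec_MB$ if a corner of $Q$ embeds into $B$ inside $M$, in the sense of Popa (see 1.2).

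**0.1. Theorem.** *Let $M_1,M_2$ be finite factors whose traces agree on a common von Neumann subalgebra $B$, and put $M=M_1*_BM_2$. Let $Q\subset M$ be a von Neumann subalgebra with the relative property* (T) *such that $Q\not\prec_MB$. Denote by $N$ the von Neumann algebra generated by the normalizer of $Q$ in $M$.*

$1^\circ$. *There is exactly one pair of projections $q_1,q_2\in Q'\cap M$ with $q_1+q_2=1$ for which one can find unitaries $u_1,u_2\in M$ with $u_iQq_iu_i^*\subset M_i$, $i=1,2$.*

$2^\circ$. *The projections $q_i$ lie in the center of $N$, and any unitaries as in $1^\circ$ satisfy $u_iNq_iu_i^*\subset M_i$.*

$3^\circ$. *If $N$ is a factor, there is exactly one $i$ such that $uQu^*\subset M_i$ for some $u\in\mathcal U(M)$. Every such $u$ satisfies $uNu^*\subset M_i$.*

The statement in [IPP] also assumes that $Q$ is diffuse and that each $M_i$ has a bounded homogeneous orthonormal basis over $B$. We use neither assumption. The second one was first removed by Houdayer (Section 5 in [Ho]).

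The difficult step is to intertwine $Q$ into one of the $M_i$. In [IPP] this is done inside the larger algebra $M*_B(B\overline\otimes L(\mathbb F_2))$. A one-parameter automorphism group $\theta_t$ and a symmetry reversing it produce a partial isometry that intertwines $Q$ with $\theta_1(Q)$. This partial isometry is then analyzed by a long reduction of words. The later treatments known to us ([Ho], Section 5 in [PV], Section 3 in [BHR]) keep the larger algebra and its automorphisms, and [IPP], [Ho] are still the references given for this step in [FIT].

We work on $L^2(M)$ throughout. Rigidity forces the unit ball of $Q$ to be almost supported on words of bounded length (3.4 in [IPP]; see also Section 4 in [Pe]). So what is needed is the following statement, which is known in substance (Theorem 5.4 in [PV]) and which we prove directly.

**0.2. Theorem.** *Let $M=M_1*_BM_2$ be any tracial AFP algebra, $r\in M$ a non-zero projection and $P\subset rMr$ a von Neumann subalgebra with $P\not\prec_MM_1$ and $P\not\prec_MM_2$. For all $n\ge1$ and $\varepsilon>0$, there is $u\in\mathcal U(P)$ whose projection onto the closed span of the words of length at most $n$ has $\|\cdot\|_2$-norm less than $\varepsilon$.*

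The idea comes from trees, where two balls of radius $R$ with centers at distance at least $2$ meet inside a ball of radius $R-1$. The role of the balls is played by the projections $p_n$ onto the closed spans of $M_1,\ M_2M_1,\ M_1M_2M_1,\dots$. If $M_i$ is the leftmost algebra in the $n$-th product, then
$$p_nxp_n=E_{M_i}(x)p_n+(\text{terms that factor through }p_{n-1})$$
for every $x$ in the algebraic free product. Thus, once we have unitaries of $P$ on which the translates of $p_{n-1}$ almost vanish, we may treat $p_n$ as the Jones projection of $M_i$. Since $P\not\prec_MM_i$, this projection has many almost orthogonal $\mathcal U(P)$-translates, and one of them must be small. This is the inductive step.

This induction, carried out in Section 2, is our contribution; we have not found it in the literature. Averaging over almost orthogonal translates is a standard device of Popa's intertwining theory ([P3]). Computations on the free product Hilbert space modulo a class of negligible operators appear, for other purposes, in [O] and [TY]. Section 3 is a compressed version of known arguments (1.2.1 and 5.1 in [IPP]), with the mixing computation done as in [CH] and Section 2.2 of [BHR]. We include it so that no result of [IPP] is used. Apart from the construction of AFP algebras and textbook facts, we quote only two results: Popa's intertwining criterion and the existence of free products of completely positive maps.

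## 1. Preliminaries on AFP algebras

**1.1. Words.** Let $M_1,M_2$ be von Neumann algebras with faithful normal tracial states that agree on a common unital von Neumann subalgebra $B$. Let $(M,\tau)=M_1*_BM_2$ ([Vo], [P1]). We write $E_i$ for the trace preserving conditional expectation onto $M_i$, and put $M_i^\circ=M_i\cap\ker E_B$. The unit ball of $M$ is denoted by $(M)_1$. We view $M$ as a subspace of $L^2(M)$, on which it acts by left multiplication.

A *word of length* $k\ge1$ is a product $x_1\cdots x_k$ whose letters are taken alternately from $M_1^\circ$ and $M_2^\circ$. It *begins in* $M_i$ if $x_1\in M_i^\circ$, and it *ends in* $M_i$ if $x_k\in M_i^\circ$. The elements of $B$ are the words of length $0$; they begin and end in neither algebra.

The words span a weakly dense $*$-subalgebra $\mathcal M\subset M$. Two words are orthogonal if their lengths differ, or if they begin in different algebras. In particular, $E_i$ vanishes on every word that has a letter from the other algebra.

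**1.2. Popa's intertwining criterion.** Let $A\subset M$ and $P\subset rMr$ be von Neumann subalgebras, with units $1$ and $r$ respectively. By 2.1 and 2.3 in [P3] (see Section 2.1 in [BHR] for this formulation), the following are equivalent:

(a) There are projections $p\in P$, $q\in A$, a normal unital $*$-homomorphism $\psi:pPp\to qAq$ and a non-zero partial isometry $v\in pMq$ with $xv=v\psi(x)$ for all $x\in pPp$.

(b) There are $d\ge1$, a normal, possibly non-unital $*$-homomorphism $\psi:P\to\mathbb M_d(A)$ and a non-zero partial isometry $v\in\mathbb M_{1,d}(rM)$ with $xv=v\psi(x)$ for all $x\in P$.

(c) There is no net $(u_\alpha)$ in $\mathcal U(P)$ with $\|E_A(xu_\alpha y)\|_2\to0$ for all $x,y\in M$.

When they hold we write $P\prec_MA$.

**1.3. The word length deformation.** By Theorem 3.8 in [BD], normal unital completely positive $B$-bimodular maps $\varphi_i:M_i\to M_i$ with $E_B\circ\varphi_i=E_B$ have a common normal unital completely positive extension to $M$, which acts on words letter by letter. Take $\varphi_i=\rho\,\mathrm{id}+(1-\rho)E_B$ with $0<\rho<1$. The extension $\phi_\rho$ multiplies each word of length $k$ by $\rho^k$. Hence $\phi_\rho$ preserves $\tau$, defines a self-adjoint contraction of $L^2(M)$, and tends strongly to the identity as $\rho\to1$.

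If $Q\subset M$ has the relative property (T), then by definition (Section 4 in [P2]) this convergence is uniform on the unit ball of $Q$:
$$\lim_{\rho\to1}\ \sup_{x\in(Q)_1}\|\phi_\rho(x)-x\|_2=0.\tag{1.3.1}$$
This is our only use of rigidity.

## 2. Induction on word length

Put $i(n)=1$ for $n$ odd and $i(n)=2$ for $n$ even. For $n\ge1$, let $p_n$ be the orthogonal projection of $L^2(M)$ onto the closed span of

- all words of length less than $n$, and
- the words of length $n$ that begin in $M_{i(n)}$.

Put $p_0=0$. Then $p_{n-1}\le p_n$.

**2.1. Lemma.** *Let $n\ge1$ and $i=i(n)$. Then $p_n$ commutes with $M_i$. For every $x\in\mathcal M$, the operator $p_nxp_n-E_i(x)p_n$ is a finite sum of operators of the form $Tp_{n-1}a$, with $T\in\mathcal B(L^2(M))$ and $a\in M_i$.*

*Proof.* Let $j$ be the other index. The range of $p_n$ is the closed span of the sets $M_iw$, where $w$ is $1$ or a word of length less than $n$ beginning in $M_j$. So it is $M_i$-invariant. This proves the first assertion, and also the second one for $x\in M_i$.

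The range of $p_n-p_{n-1}$ is spanned by the words $w'$ of length $n-1$ or $n$ that do not begin in $M_j$. Let $w$ be a word ending in $M_j$. Then $ww'$ is a word, and either its length exceeds $n$, or it has length $n$ and begins in $M_j$. In both cases $p_n(ww')=0$. Thus $p_nw(p_n-p_{n-1})=0$, and for $a\in M_i$ we get
$$p_n\,wa\,p_n=p_nwp_n\,a=p_nw\,p_{n-1}a,\qquad E_i(wa)=0.$$
These elements $wa$, together with $M_i$, span $\mathcal M$. $\square$

We say that a net $(u_\alpha)$ in $(M)_1$ *escapes* $p_n$ if $\|p_n(xu_\alpha)\|_2\to0$ for all $x\in M$. Along a net escaping $p_{n-1}$, Lemma 2.1 yields a Bessel type inequality for $p_n$.

**2.2. Lemma.** *Let $n\ge1$ and $i=i(n)$, and assume that $(u_\alpha)$ escapes $p_{n-1}$. Then for every finite family $(y_k)$ in $(M)_1$,*
$$\limsup_\alpha\Big(\sum_k\|p_n(y_ku_\alpha)\|_2^2\Big)^2\le\sum_{k,l}\|E_i(y_ky_l^*)\|_2 .$$

*Proof.* Since $\|(y-y')u_\alpha\|_2\le\|y-y'\|_2$ for all $\alpha$, both sides are $\|\cdot\|_2$-continuous functions of the $y_k\in(M)_1$. By Kaplansky's theorem we may therefore assume $y_k\in\mathcal M$.

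Put $\xi_k=y_ku_\alpha\in(M)_1$. By the Cauchy–Schwarz inequality,
$$\Big(\sum_k\|p_n\xi_k\|_2^2\Big)^2=\Big\langle\sum_ky_k^*p_n\xi_k,\,u_\alpha\Big\rangle^2\le\Big\|\sum_ky_k^*p_n\xi_k\Big\|_2^2=\sum_{k,l}\langle p_ny_ky_l^*p_n\xi_l,\,\xi_k\rangle .$$
For every $a\in M$ we have $\|p_{n-1}(a\xi_l)\|_2\to0$. So by Lemma 2.1, the $(k,l)$ term on the right differs by $o(1)$ from
$$\langle E_i(y_ky_l^*)p_n\xi_l,\,\xi_k\rangle=\langle p_n(E_i(y_ky_l^*)\xi_l),\,\xi_k\rangle .$$
As $\xi_k,\xi_l\in(M)_1$, this number has modulus at most $\|E_i(y_ky_l^*)\|_2$. $\square$

**2.3. Proposition.** *Let $P\subset rMr$ satisfy $P\not\prec_MM_1$ and $P\not\prec_MM_2$. Then for every $n\ge0$, some net in $\mathcal U(P)$ escapes $p_n$.*

*Proof.* Every net escapes $p_0$. Assume that a net $(u_\alpha)$ in $\mathcal U(P)$ escapes $p_{n-1}$, and put $i=i(n)$. Fix a non-empty finite set $F\subset(M)_1$ and an integer $m\ge1$. Since $P\not\prec_MM_i$, condition 1.2(c) lets us choose $v_1,\dots,v_m\in\mathcal U(P)$ one after the other so that
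$$\|E_i(xv_kv_l^*y^*)\|_2\le1/m\qquad\text{for all }x,y\in F\text{ and }l<k.$$
By taking adjoints, the same bound holds whenever $k\ne l$.

Apply Lemma 2.2 to the family of all $xv_k$, with $x\in F$ and $1\le k\le m$. The right-hand side is at most $m|F|^2+m^2|F|^2/m=2m|F|^2$. Hence, for some $\alpha$,
$$\sum_{k=1}^m\ \sum_{x\in F}\|p_n(xv_ku_\alpha)\|_2^2\le2\sqrt m\,|F| .$$
So for some $k$, the unitary $u=v_ku_\alpha\in\mathcal U(P)$ satisfies
$$\sum_{x\in F}\|p_n(xu)\|_2^2\le 2|F|/\sqrt m.$$
For each $F$ we can take $m$ arbitrarily large, so these unitaries provide a net escaping $p_n$. $\square$

Theorem 0.2 follows by taking a net that escapes $p_{n+1}$, and $x=1$.

**2.4. Corollary.** *Let $Q\subset M$ have the relative property* (T)*, and let $r\in Q'\cap M$ be a non-zero projection. Then $Qr\prec_MM_1$ or $Qr\prec_MM_2$.*

*Proof.* By (1.3.1), choose $\rho$ such that $\|\phi_\rho(x)-x\|_2\le\tau(r)/2$ for all $x\in(Q)_1$. Then choose $n$ with $\rho^n\le\tau(r)/4$. The range of $1-p_n$ is spanned by words of length at least $n$, so $\|\phi_\rho(1-p_n)\|\le\rho^n$ on $L^2(M)$.

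Any $u\in\mathcal U(Qr)$ can be written as $u=xr$ with $x\in(Q)_1$. Then
$$\tau(r)=\langle x,u\rangle=\langle x-\phi_\rho(x),u\rangle+\langle x,\phi_\rho(u)\rangle\le\tau(r)/2+\|p_nu\|_2+\rho^n .$$
Thus $\|p_nu\|_2\ge\tau(r)/4$ for all $u\in\mathcal U(Qr)$. So no net in $\mathcal U(Qr)$ escapes $p_n$, and Proposition 2.3 gives the conclusion. $\square$

## 3. From intertwiners to unitary conjugacy

Let $Q\subset M$ be a unital von Neumann subalgebra. Call a row $v\in\mathbb M_{1,d}(M)$ an *$M_i$-intertwiner* if there is a possibly non-unital $*$-homomorphism $\psi:Q\to\mathbb M_d(M_i)$ with $xv=v\psi(x)$ for all $x\in Q$. Taking adjoints gives $\psi(x)v^*=v^*x$, so $vv^*\in Q'\cap M$. Conditional expectations are applied to matrices entry by entry.

**3.1. Lemma.** *Assume $Q\not\prec_MB$. Let $v$ be an $M_i$-intertwiner and $w$ an $M_j$-intertwiner. If $i=j$, then $v^*w$ has entries in $M_i$. If $i\ne j$, then $v^*w=0$.*

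*Proof.* By symmetry we may take $i=1$. Put $\mathcal X=\ker E_1\subset M$ if $j=1$, and $\mathcal X=M$ if $j=2$. Choose a net $(u_\alpha)$ in $\mathcal U(Q)$ with $\|E_B(su_\alpha t)\|_2\to0$ for all $s,t\in M$. We claim that
$$\|E_j\big(y^*E_1(su_\alpha t)z\big)\|_2\to0\qquad\text{for all }s,t\in M\text{ and }y,z\in\mathcal X.\tag{3.1.1}$$
Approximate first $y$ and then $z$ in $\|\cdot\|_2$ by elements of $\mathcal X\cap\mathcal M$. By linearity we may then assume $y=ay'$ and $z=bz'$, where $a,b\in M_1$ and each of $y',z'$ is a word beginning in $M_2$ or, only when $j=2$, is equal to $1$. For $c\in M_1^\circ$, the product $y'^*cz'$ is a word with a letter from the algebra other than $M_j$, so $E_j(y'^*cz')=0$. Therefore
$$E_j\big(y^*E_1(su_\alpha t)z\big)=E_j\big(y'^*E_B(a^*su_\alpha tb)z'\big),$$
and (3.1.1) follows.

Let $\psi,\theta$ be the homomorphisms associated with $v,w$. Put $Z=v^*w-E_1(v^*w)$ if $j=1$, and $Z=v^*w$ if $j=2$. We must show that $Z=0$. Its entries lie in $\mathcal X$, and it satisfies $Z\theta(1)=Z$ and $\psi(x)Z=Z\theta(x)$ for $x\in Q$.

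Put $h=E_1(v^*v)$. Then $E_1(v^*u_\alpha v)=h\psi(u_\alpha)$, and hence
$$E_j\big(Z^*E_1(v^*u_\alpha v)Z\big)=E_j(Z^*hZ)\,\theta(u_\alpha).$$
The left side tends to $0$ in $\|\cdot\|_2$ by (3.1.1), while the right side has constant norm $\|E_j(Z^*hZ)\|_2$. Since $E_j$ is faithful, $hZ=0$. So $fZ=0$, where $f$ is the support projection of $h$.

On the other hand, $f$ has entries in $M_1$ and $E_1((1-f)v^*v(1-f))=0$. Thus $fv^*=v^*$, which gives $fZ=Z$. Hence $Z=0$. $\square$

**3.2. Proof of Theorem 0.1.** Let $\mathcal W_i$ be the set of partial isometries $w\in M$ with $ww^*\in Q'\cap M$ and $w^*Qw\subset M_i$. Each $w\in\mathcal W_i$ is an $M_i$-intertwiner, with $\psi(x)=w^*xw$. So Lemma 3.1 gives
$$\mathcal W_i^*\mathcal W_i\subset M_i,\qquad\mathcal W_1^*\mathcal W_2=\{0\}.\tag{3.2.1}$$

*Existence in $1^\circ$.* For each $i$, take a maximal family of non-zero elements of $\mathcal W_i$ with mutually orthogonal left supports and mutually orthogonal right supports. Its sum $w_i$ belongs to $\mathcal W_i$. The projections $q_i=w_iw_i^*\in Q'\cap M$ are orthogonal by (3.2.1).

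Suppose that $r=1-q_1-q_2\ne0$. By Corollary 2.4 and 1.2(b), for some $i$ there is a non-zero partial isometry $v\in\mathbb M_{1,d}(rM)$ which is an $M_i$-intertwiner. Denote its homomorphism by $\psi$. By Lemma 3.1, the projection $v^*v$ lies in $\mathbb M_d(M_i)$. Moreover,
$$(\mathrm{Tr}\otimes\tau)(v^*v)=\tau(vv^*)\le\tau(r)\le\tau(1-w_i^*w_i).$$
Since $M_i$ is a factor, there is a partial isometry $s\in\mathbb M_{d,1}(M_i)$ with $ss^*=v^*v$ and $s^*s\le1-w_i^*w_i$. Then $w=vs\in M$ satisfies
$$ww^*=vv^*\le r,\qquad w^*w\le1-w_i^*w_i,\qquad w^*xw=s^*\psi(x)s\in M_i\quad(x\in Q).$$
So $w$ is a non-zero element of $\mathcal W_i$ that can be added to the family, contradicting maximality.

Hence $q_1+q_2=1$. As $M$ is finite, there are unitaries $u_i\in M$ with $u_iq_i=w_i^*$. They satisfy $u_iQq_iu_i^*=w_i^*Qw_i\subset M_i$.

*Uniqueness in $1^\circ$.* Let $q_i',u_i'$ be another solution. Then $q_i'u_i'^*\in\mathcal W_i$, so (3.2.1) gives $q_1q_2'=0$ and $q_2q_1'=0$. Therefore $q_1=q_1q_1'=q_1'$, and $q_2=q_2'$.

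*Proof of $2^\circ$.* Let $u_1,u_2$ be any unitaries as in $1^\circ$, so that $q_iu_i^*\in\mathcal W_i$. If $g\in\mathcal U(M)$ normalizes $Q$, then $g\mathcal W_i\subset\mathcal W_i$. Thus (3.2.1) gives
$$q_1gq_2=q_2gq_1=0,\qquad u_iq_igq_iu_i^*\in M_i.$$
These unitaries $g$ span a weakly dense subalgebra of $N$. So $q_i$ commutes with $N$, and $u_iNq_iu_i^*\subset M_i$. Finally, $q_i\in Q'\cap M\subset N$.

*Proof of $3^\circ$.* If $N$ is a factor, then by $2^\circ$ exactly one of $q_1,q_2$ equals $1$. By $1^\circ$, the algebra $Q$ can be unitarily conjugated into $M_i$ if and only if $q_i=1$. The last assertion is then $2^\circ$. $\square$

**3.3. Remark.** The same proof applies to $M_1*_B\cdots*_BM_\ell$. Take $i(n)\equiv n\pmod\ell$, and let $p_n$ project onto the closed span of the words whose sequence of indices is a subsequence of $(i(n),\dots,i(1))$. Lemma 2.1 still holds, because a word in the range of $p_n-p_{n-1}$ leaves the range of $p_n$ when it is preceded by a word ending in an algebra other than $M_{i(n)}$. The range of $p_{\ell k}$ contains all words of length at most $k$, so $\rho^n$ is replaced by $\rho^{\lfloor n/\ell\rfloor}$ in 2.4. In 3.1 one allows $y',z'$ to begin in any algebra other than $M_1$. In 3.2, factoriality is needed only for those $M_i$ with $Q\prec_MM_i$. This covers the three-algebra version, Theorem 5.1.$2^\circ$ in [IPP].
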